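\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Tr}{\mathsf{T}}
\newcommand{\Op}{\mathsf{Operad}}
\newcommand{\Coop}{\mathsf{Cooperad}}
\newcommand{\Pre}{\mathsf{PreCooperad}}
\newcommand{\Flat}{\mathsf{Flat}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\w}{\bar{w}}
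\newcommand{\Map}{\operatorname{Map}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Bar-cobar duality between operads and strict cooperads of spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ching proved that reduced operads of spectra are Quillen equivalent to `pre-cooperads', a relaxed notion of cooperad. We show that actual cooperads suffice. We define twisting morphisms and a left adjoint cobar construction in any right proper stable symmetric monoidal model category, and prove that this construction is inverse to the bar construction up to explicit natural weak equivalences. For $S$-modules it follows that the inclusion of cooperads into pre-cooperads is an equivalence of homotopy theories.

We also show that flat symmetric spectra form a closed symmetric monoidal model category in which every object is cofibrant. For this model of spectra, reduced cooperads have a model structure with termwise weak equivalences, and the cobar construction is a left Quillen equivalence to reduced operads. The corresponding statement for non-reduced operads is false.
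\end{abstract}

\maketitle

Bar-cobar duality for operads of chain complexes is due to Ginzburg and Kapranov \cite{GK} and Getzler and Jones \cite{GJ}. In the form given in \cite{GJ}, the cobar construction takes cooperads to operads, is left adjoint to the bar construction, and induces an equivalence of homotopy categories. Over a field there are also model structures on cooperads; see Aubry and Chataur \cite{AC} and Le Grignou \cite{LG}.

For spectra, the bar construction $B$ of Salvatore \cite{Sal} and Ching \cite{C05} still takes reduced operads to cooperads. The duality theorem of Ching \cite[3.21]{C12}, however, is a Quillen equivalence between operads and the larger category of \emph{pre-cooperads}, with right adjoint a cobar construction $C$. Every pre-cooperad is equivalent to a cooperad, but the comparison passes through objects that are not cooperads. Ching points out that his work gives no reason to expect morphisms in the homotopy category to be realized by zigzags of cooperad maps \cite[3.28]{C12}.

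Later work has also used coherent notions of cooperad. Heuts \cite[Theorem 3.4]{H} records the duality between reduced $\infty$-operads and $\infty$-cooperads in any presentably symmetric monoidal stable $\infty$-category. For chain complexes, Fresse and Guerra \cite{FG} and Hoffbeck and Moerdijk \cite{HM} replace individual coherent cooperads by strict ones. For the related case of coalgebras, strict objects are known to give the wrong homotopy theory. See P\'eroux and Shipley \cite{PS} and P\'eroux \cite{P} for spectra, and Petersen, Roca i Lucio and Yalin \cite{PRY} for chain complexes.

In this paper we show that strict reduced cooperads of spectra nevertheless have the right homotopy theory. Our first result is Ching's theorem with cooperads in place of pre-cooperads, and with the adjunction in the direction of Getzler and Jones.

\begin{thmA}
The flat symmetric spectra form a closed symmetric monoidal model category $\Flat$, Quillen equivalent to symmetric spectra, in which every object is cofibrant. The category of all reduced cooperads in $\Flat$ has a model structure whose weak equivalences and cofibrations are defined termwise. There is a Quillen equivalence
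\[ \Omega' : \Coop \rightleftarrows \Op : B' \]
with the projective model structure on reduced operads in $\Flat$, and the right derived functor of $B'$ is equivalent to the bar construction.
\end{thmA}

At the level of $\infty$-categories the result holds in all the usual models for spectra, and well beyond them.

\begin{thmB}
Let $\V$ be a right proper stable symmetric monoidal model category. There is a left adjoint functor $\Omega$ from reduced cooperads to reduced operads in $\V$ with the following properties.
\begin{enumerate}
\item The functors $B$ and $\Omega$ induce inverse equivalences between the $\infty$-categories of termwise-cofibrant operads and termwise-cofibrant cooperads, each localized at the termwise weak equivalences.
\item For $S$-modules, symmetric spectra and orthogonal spectra, they induce inverse equivalences between all reduced operads and all reduced cooperads, the latter localized at the maps that $\Omega$ takes to weak equivalences.
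\item For $S$-modules, there is a natural weak equivalence $\Omega Q \to CQ$, and the inclusion of cooperads into pre-cooperads becomes an equivalence after localizing at Ching's $C$-equivalences.
\end{enumerate}
\end{thmB}

Part (3) settles the issue raised in \cite[3.28]{C12}: zigzags of cooperad maps account for all morphisms, and indeed for the whole derived mapping spaces. The restriction to reduced objects cannot be removed. In \S\ref{sec:nonreduced} we give an augmented operad, concentrated in arity one, whose bar construction has no strict model in $\Flat$.

The difficulty in defining $\Omega$ is that the algebraic cobar differential is a sum over all the ways to decompose an operation, and maps of spectra cannot be added strictly. We deal with this by introducing a suspension coordinate, and a compensating desuspension, for \emph{every} subset of the inputs with at least two elements. These coordinates give incompatible decompositions disjoint supports, so that there is nothing to add. Coordinates that are no longer needed after a decomposition are cancelled against their desuspensions, and this cancellation is strictly coassociative.

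Two limitations should be stated. We do not construct a model structure on cooperads of $S$-modules; there our result is an equivalence of $\infty$-categories. Also, right properness is used in Lemma \ref{lem:desusp} to desuspend the unit object, and we do not treat stable model categories in which the conclusion of that lemma fails.

\subsection*{Summary of the paper}
In \S\ref{sec:bar} we fix notation and recall the bar construction. In \S\ref{sec:cobar} we define twisting morphisms and the functor $\Omega$. Parts (1) and (2) of Theorem B are proved in \S\ref{sec:duality}, and part (3) in \S\ref{sec:pre}, which is the only place where the main theorem of \cite{C12} is used. Theorem A is proved in \S\ref{sec:model}, and \S\ref{sec:nonreduced} contains the non-reduced counterexample.

\section{Operads, cooperads and the bar construction} \label{sec:bar}

Throughout, $(\V,\otimes,\one)$ is a stable closed symmetric monoidal model category in the sense of \cite{Hov}. The unit need not be cofibrant. An object is \emph{acyclic} if it is weakly equivalent to $0$. The \emph{cofibre} of a map $Y \to Y'$ means the strict quotient $Y'/Y$. We write $Y^A$ for the tensor power of $Y$ indexed by a finite set $A$. The letter $I$ always denotes a finite set with at least two elements.

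\begin{definition}[Clusters and trees]
A \emph{cluster} is a subset of $I$ with at least two elements. Two clusters are \emph{compatible} if they are nested or disjoint. A \emph{tree} is a set of pairwise compatible clusters that contains $I$. The trees form a poset $\Tr(I)$ under inclusion, with least element $\tau = \{I\}$. This is the poset of isomorphism classes of the $I$-trees of \cite{C12}: a vertex is recorded by the set of leaves above it.

For $a \in T$, let $I_a$ be the set of maximal elements among the singletons and members of $T$ properly contained in $a$. This is a partition of $a$, the set of \emph{inputs} of the vertex $a$. We write $\cl(I)$ for the set of all clusters and $\cl(T)$ for the set of clusters compatible with every member of $T$.
\end{definition}

If $b \in \cl(T)$, and $a$ is the smallest member of $T$ containing $b$, then $b$ is a union of at least two inputs of $a$. This gives a bijection
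\begin{equation} \label{eq:cl}
\cl(T) \cong \coprod_{a \in T} \cl(I_a).
\end{equation}
It preserves and reflects compatibility within each summand, and clusters in different summands are compatible. Hence the trees $V \supseteq T$ correspond to the families of trees $V_a \in \Tr(I_a)$, $a \in T$.

\begin{definition}[Operads and cooperads]
A \emph{symmetric sequence} $P$ is a functor to $\V$ from the sets $I$ and their bijections. We put $P(T) := \bigotimes_{a \in T} P(I_a)$. A \emph{reduced operad} is a symmetric sequence with maps $P(T) \to P(I)$, natural in bijections and equal to the identity for $T = \tau$, whose tensor products
\[ P(T) = \bigotimes_{a \in U} P(T_a) \to P(U), \qquad U \subseteq T, \]
make $P(-)$ a functor on $\Tr(I)^{op}$. A \emph{reduced cooperad} $Q$ is defined dually, and gives functors $Q(-)$ on $\Tr(I)$. These are the notions of \cite{C12}, with the term $\one$ in arity one left out of the notation. We usually omit the word `reduced'. We write $\Op$ and $\Coop$ for the two categories, and $\Op^c$ and $\Coop^c$ for the full subcategories of termwise-cofibrant objects.
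\end{definition}

\begin{example}[Cluster powers] \label{ex:powers}
For $Y \in \V$, let $Y^{\cl}$ be the symmetric sequence $I \mapsto Y^{\cl(I)}$. By \eqref{eq:cl} its value on a tree $T$ is $Y^{\cl(T)}$, and $\cl(T) \subseteq \cl(U)$ when $U \subseteq T$. A map $Y \to \one$, applied to the factors in $\cl(U) - \cl(T)$, therefore makes $Y^{\cl}$ a cooperad. Similarly a map $\one \to Y$ makes it an operad. We write $\Com$ for $\one^{\cl}$. Termwise tensor products give a map of cooperads $Q \otimes Y^{\cl} \to Q$ in the first case, and a map of operads $P \to P \otimes Y^{\cl}$ in the second.
\end{example}

Call a map a \emph{pseudo-cofibration} if its pushout product with every cofibration is a cofibration. These maps include the cofibrations and $0 \to \one$, and are closed under composition, cobase change and pushout product.

\begin{definition}[Cones]
A \emph{cone} is a pseudo-cofibration $\one \to J$ such that $J \otimes Y$ is acyclic for every cofibrant $Y$. We fix a cone, and write $S^1 := J/\one$ and $S^A := (S^1)^A$. On cofibrant objects, $S^1 \otimes -$ is then a model for suspension.
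\end{definition}

In a category of spectra we take $J = \Delta[1] \wedge \one$, with basepoint the vertex $1$, and include $\one$ at the vertex $0$. Cones exist in general. Choose a cofibrant replacement $\one' \to \one$ and a cofibration $\one' \to J'$ with $J'$ acyclic, and set $J = \one \cup_{\one'} J'$. For cofibrant $Y$, the map $J' \otimes Y \to J \otimes Y$ is a pushout, along a cofibration, of a weak equivalence between cofibrant objects, so is a weak equivalence.

\begin{definition}[Bar construction] \label{def:bar}
For trees $T,U$ put
\[ \w(T;U) := \begin{cases} S^U \otimes J^{T-U} & \text{if $U \subseteq T$}, \\ 0 & \text{otherwise}, \end{cases} \qquad \w(T) := \w(T;\tau). \]
This is a functor of $T$ by way of $\one \to J$, and of $U$ by way of $J \to S^1$. The \emph{bar construction} on an operad $P$ is the coend
\[ BP(I) := \w(T) \otimes_{T \in \Tr(I)} P(T). \]
Tensoring over the vertices of $U$ gives
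\begin{equation} \label{eq:BPU}
BP(U) \cong \w(T;U) \otimes_{T \in \Tr(I)} P(T),
\end{equation}
and functoriality in $U$ makes $BP$ a cooperad. For $S$-modules this is \cite[2.1]{C12}.
\end{definition}

We prove the two versions of our duality theorem at the same time, using the following convention.

\begin{definition}[Admissible objects] \label{def:admissible}
We say that $\V$ has \emph{property} (F) if:
\begin{itemize}
\item tensoring with a cofibrant object preserves all weak equivalences;
\item for any object $Z$ and any cofibration $i$ between cofibrant objects, every pushout along $Z \otimes i$ is a homotopy pushout.
\end{itemize}
The word \emph{admissible} may be read throughout in either of two ways. In any $\V$ it may mean `cofibrant'. If $\V$ has property (F) it may instead mean `arbitrary'.
\end{definition}

Property (F) holds for $S$-modules, symmetric spectra and orthogonal spectra. For the first condition see \cite[III.3.8]{EKMM}, \cite[5.3.10]{HSS} and \cite[12.3]{MMSS}. The second holds because $Z \wedge i$ has the homotopy extension property in the topological cases, and is a monomorphism in the simplicial case.

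Admissible objects are closed under tensoring with each other, and with $J$ and $S^1$. If $Z$ is admissible, then $Z \otimes -$ takes weak equivalences between cofibrant objects, and cofibrant replacements of $\one$, to weak equivalences.

An \emph{elementary map} is a cobase change of some $Z \otimes i$ along a map to an admissible object, where $Z$ is admissible and $i$ is a cofibration between cofibrant objects. Its target is admissible. A \emph{filtration} is a finite composite $Y \to Y'$ of elementary maps, and then $Y \to Y' \to Y'/Y$ is a homotopy cofibre sequence. Since $\V$ is stable, a filtration whose steps have acyclic cofibres is a weak equivalence. Likewise, a map between filtrations starting at $0$ is a weak equivalence if it is so on the cofibres of the steps.

\begin{definition}[Cellular diagrams]
For a diagram $W: \Pi \to \V$ on a finite poset, put $\partial W(p) := \colim_{q<p} W(q)$. We say that $W$ is \emph{cellular} if each latching map $\partial W(p) \to W(p)$ is a cofibration. We call the cofibre of this map the \emph{cell} at $p$.
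\end{definition}

\begin{lemma} \label{lem:cellular}
Let $W$ be cellular. Then $\partial W(p)$ and $W(p)$ are cofibrant. If $F: \Pi^{op} \to \V$ has admissible values, then any linear extension of the order on $\Pi$ determines a filtration of $0 \to W \otimes_\Pi F$ with cofibres $(W(p)/\partial W(p)) \otimes F(p)$.
\end{lemma}
\begin{proof}
Let $\Pi'$ be downward closed, with maximal element $p$. For any $W$ and $F$, the universal property of the coend says that $W \otimes_{\Pi'} F$ is obtained from $W \otimes_{\Pi' - \{p\}} F$ by a pushout along $\partial W(p) \otimes F(p) \to W(p) \otimes F(p)$. Taking $F$ constant at $\one$ gives the first claim, and the second follows.
\end{proof}

\begin{lemma} \label{lem:B}
The functor $B$ takes $\Op^c$ to $\Coop^c$, and preserves termwise weak equivalences between objects of $\Op^c$.
\end{lemma}
\begin{proof}
The latching map of $\w$ at $T$ is the pushout product of $0 \to S^1$ with copies of $\one \to J$, so is a pseudo-cofibration. The pushouts in the previous proof therefore build $BP(I)$ by cofibrations with cofibres $S^T \otimes P(T)$.
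\end{proof}

\section{Twisting morphisms and a left adjoint cobar construction} \label{sec:cobar}

\begin{definition}[Desuspension of the unit]
A \emph{desuspension of the unit} consists of a cofibration $D \to H$ between cofibrant objects, with $H$ acyclic, and a map $\epsilon: H \to \one$ that vanishes on $D$ and induces a weak equivalence
\[ E := H/D \to \one. \]
\end{definition}

\begin{lemma} \label{lem:desusp}
If $\V$ is right proper, then it has a desuspension of the unit.
\end{lemma}
\begin{proof}
Choose a fibration $H' \to \one$ with $H'$ acyclic, and let $D$ be a cofibrant replacement of its fibre. Factor $D \to H'$ as a cofibration $D \to H$ followed by a weak equivalence. By right properness, $D \to H \to \one$ is a homotopy fibre sequence. By stability it is a homotopy cofibre sequence, so $H/D \to \one$ is a weak equivalence.
\end{proof}

From now on we fix a desuspension of the unit, and make no further use of properness. For spectra we can take a cofibrant $D$ with a weak equivalence $S^1 \wedge D \to \one$, and let $H = \Delta[1] \wedge D$.

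\begin{definition}[The objects $X(U,T)$] \label{def:X}
For a tree $U$ and a subset $A \subseteq \cl(U)$, put
\[ \Gamma_U(A) := D^A \otimes H^{\cl(U) - A}. \]
This is contravariant in $A$. For trees $U \subseteq T$, let $X(U,T)$ be the cofibre of
\[ \coprod_A \Gamma_U(A) \to \Gamma_U(T), \]
where $A$ runs over the sets with $T \subseteq A \subseteq \cl(U)$ that are \emph{not} trees. Two incompatible members of $\cl(U)$ lie in the same summand of \eqref{eq:cl}, so
\begin{equation} \label{eq:Xprod}
X(U,T) \cong \bigotimes_{a \in U} X(\tau,T_a).
\end{equation}

Order the pairs $U \subseteq T$ by declaring that $(U,T) \leq (U',T')$ if $U \subseteq U' \subseteq T' \subseteq T$. In this case there is a map $\Gamma_U(T) \to \Gamma_{U'}(T')$ given by $D \to H$ on the factors in $T - T'$, and by $\epsilon$ on the factors in $\cl(U) - \cl(U')$. Its restriction to $\Gamma_U(A)$ factors through $\Gamma_{U'}(A)$ if $A \subseteq \cl(U')$. Otherwise the restriction is zero, because $\epsilon$ vanishes on $D$. So these maps pass to the quotients, and make $X$ a functor on the poset of pairs, compatibly with \eqref{eq:Xprod}.
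\end{definition}

\begin{remark} \label{rem:picture}
For spectra, $X(\tau,\tau)$ is the smash product of $D^{\cl(I)}$ with the one-point compactification of
\[ \{\, t \in [0,1)^{\cl(I)} : \{a : t_a = 0\} \text{ is a tree} \,\}. \]
This is a manifold with corners, with one face $X(\tau,T)$ for each tree $T$. On that face the coordinates outside $\cl(T)$ range freely over $(0,1)$. The map $X(\tau,T) \to X(T,T)$ cancels them against the corresponding copies of $D$.
\end{remark}

\begin{definition}[Cobar construction]
For a diagram $F: \Tr(I) \to \V$ put
\[ \Omega_I F := \colim_{(U,T)} F(U) \otimes X(U,T). \]
The functor $\Omega_I$ commutes with colimits and with tensoring by an object of $\V$. For an upward closed set $\U \subseteq \Tr(I)$, let $F_{\U}$ be the diagram that agrees with $F$ on $\U$ and is zero elsewhere. Then $\Omega_I F_{\U}$ is the same colimit taken over the pairs with $U \in \U$. We write $F_{\geq V}$ when $\U$ is the set of trees containing $V$.

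For a cooperad $Q$, we define $\Omega Q(I) := \Omega_I Q$. The poset of pairs with $U \supseteq V$ is the product, over $a \in V$, of the posets of pairs for $I_a$. So \eqref{eq:Xprod} gives
\begin{equation} \label{eq:OmegaV}
\Omega Q(V) \cong \Omega_I Q_{\geq V}.
\end{equation}
The maps $Q_{\geq V} \to Q_{\geq V'}$, for $V' \subseteq V$, make $\Omega Q$ an operad.
\end{definition}

\begin{definition}[Twisting morphisms]
Let $Q$ be a cooperad and $P$ an operad. Given maps $\phi: Q(I) \otimes X(\tau,\tau) \to P(I)$, natural in bijections of $I$, let $\phi_T$ be the composite
\[ Q(I) \otimes X(\tau,T) \to Q(T) \otimes X(T,T) \xrightarrow{\ \otimes \phi\ } P(T). \]
We say that $\phi$ is a \emph{twisting morphism} if the following square commutes for $U = \tau$ and every $T$:
\begin{equation} \label{eq:tw}
\begin{array}{ccc}
Q(I) \otimes X(\tau,T) & \xrightarrow{\ \phi_T\ } & P(T) \\
\downarrow & & \downarrow \\
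Q(I) \otimes X(\tau,U) & \xrightarrow{\ \phi_U\ } & P(U).
\end{array}
\end{equation}
It then commutes for all $U \subseteq T$. Indeed, both composites factor through $Q(U) \otimes X(U,T)$, and there they agree by the defining condition at each vertex of $U$.
\end{definition}

Condition \eqref{eq:tw} is our substitute for the Maurer-Cartan equation of \cite{GJ}.

\begin{prop} \label{prop:tw}
Operad maps $\Omega Q \to P$ correspond naturally to twisting morphisms from $Q$ to $P$. The functor $\Omega: \Coop \to \Op$ has a right adjoint.
\end{prop}
\begin{proof}
Restricting an operad map to the terms $(\tau,\tau)$ gives maps $\phi$. On the term $(U,U)$ the operad map must be
\[ Q(U) \otimes X(U,U) \xrightarrow{\ \otimes\phi\ } P(U) \to P(I), \]
so it is determined by $\phi$. The relations $(\tau,\tau) \geq (\tau,T) \leq (T,T)$ show that $\phi$ is a twisting morphism.

Conversely, let $\phi$ be a twisting morphism, and use the displayed formula on the terms $(U,U)$. By \eqref{eq:tw} at the vertices of $U$, the maps on $(U,U)$ and $(T,T)$ have the same restriction to the term $(U,T)$. The first description of this restriction shows that it is compatible with shrinking $T$, and the second that it is compatible with enlarging $U$. We obtain maps $\Omega Q(I) \to P(I)$, which respect composition by \eqref{eq:OmegaV}.

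The value $Q'$ of the right adjoint at $P$ is built by induction on $|I|$. Let $Q'(I)$ represent the functor that sends $Z$ to the set of pairs consisting of a cone $\{Z \to Q'(T)\}_{T \neq \tau}$ and a map $Z \otimes X(\tau,\tau) \to P(I)$, subject to \eqref{eq:tw}. This is a finite limit of objects $Q'(T)$ and internal mapping objects. The universal pairs make $Q'$ a cooperad with a twisting morphism to $P$. By induction, maps of cooperads $Q \to Q'$ correspond to twisting morphisms from $Q$ to $P$.
\end{proof}

\begin{remark}
Equivalently, a twisting morphism is an operad map from $\Omega\Com$ to the convolution operad of $Q$ and $P$ defined by Berger and Moerdijk \cite{BM}. This way of viewing a cobar construction is analogous to the one Anel and Joyal \cite{AJ} give for differential graded algebras.
\end{remark}

We now describe the homotopy type of $\Omega_I F$. Put
\[ \partial X(U) := \colim_{T \supsetneq U} X(U,T), \qquad X^\circ(U) := D^U \otimes E^{\cl(U) - U}. \]

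\begin{lemma} \label{lem:filtration}
The map $\partial X(U) \to X(U,U)$ is a cofibration between cofibrant objects, with cofibre $X^\circ(U)$. If $U$ is a minimal element of an upward closed set $\U$, then $\Omega_I F_{\U}$ is obtained from $\Omega_I F_{\U - \{U\}}$ by a pushout along
\[ F(U) \otimes \partial X(U) \to F(U) \otimes X(U,U). \]
The attaching map sends the term $(U,T)$ to the term $(T,T)$.
\end{lemma}
\begin{proof}
Fix $U \subseteq T$. The map $\colim_{A \supsetneq T} \Gamma_U(A) \to \Gamma_U(T)$ is a pushout product of copies of $0 \to D$ and $D \to H$. So it is a cofibration with cofibre $D^T \otimes E^{\cl(U)-T}$. Divide both sides by the $\Gamma_U(A)$ for which $A$ is not a tree. Among the sets containing $T$, the non-trees are upward closed, so the result is the map
\[ \colim_{T' \supsetneq T} X(U,T') \to X(U,T). \]
This is therefore a cobase change of the first map. Thus $X(U,-)$ is cellular, with cells $D^T \otimes E^{\cl(U)-T}$, and the first claim follows from Lemma \ref{lem:cellular}.

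For the second claim, suppose given a cocone on the pairs $(U',T')$ with $U' \in \U - \{U\}$. An extension to the pairs $(U,T)$ is determined by its value on $(U,U)$. The condition on this value is that, whenever $(U,T) \leq (U',T')$ with $U' \neq U$, its restriction to $(U,T)$ equals the composite through $(U',T')$. Since
\[ (U,T) \leq (U',T), \qquad (U',T') \geq (U',T) \leq (T,T), \]
that composite equals the composite through $(T,T)$. The case $U' = T'$ shows that these composites are compatible as $T$ varies, so they define a map on $F(U) \otimes \partial X(U)$. This is the universal property of the claimed pushout.
\end{proof}

\begin{cor} \label{cor:Omega}
\leavevmode
\begin{enumerate}
\item If $F$ has admissible values, then $\Omega_I F$ has a filtration with cofibres $F(U) \otimes X^\circ(U)$, in which $U = \tau$ comes last. Hence $\Omega_I F$ is admissible, and $\Omega_I$ preserves objectwise weak equivalences between such diagrams.
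\item If $F \to F'$ is an objectwise pseudo-cofibration, then $\Omega_I F \to \Omega_I F'$ is a cofibration.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) is immediate. In (2), adding one tree at a time expresses the map as a composite of cobase changes of the pushout products of $F(U) \to F'(U)$ with $\partial X(U) \to X(U,U)$.
\end{proof}

\begin{lemma} \label{lem:acyclic}
For a tree $V$, let $\delta_V$ be the diagram that is constant at $\one$ on the trees contained in $V$, and zero elsewhere. If $V \neq \tau$, then $\Omega_I \delta_V$ is cofibrant and acyclic.
\end{lemma}
\begin{proof}
Choose $a \in V - \tau$. List the trees contained in $V - \{a\}$ as $U_1,\dots,U_m$, in order of non-increasing size. Let $\U_k$ consist of the trees not contained in $V$, together with $U_i$ and $U_i \cup \{a\}$ for $i \leq k$. These sets are upward closed. By Lemma \ref{lem:filtration} they determine a sequence of cofibrations from $0$ to $\Omega_I \delta_V$, so it is enough to show that each cofibre is acyclic.

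Put $U = U_k$ and $U' = U \cup \{a\}$. The $k$th cofibre is the pushout of
\[ X^\circ(U') \leftarrow \partial X(U) \to X(U,U), \]
where the left-hand map vanishes on $X(U,T)$ for $T \neq U'$. Dividing out by those terms, we see that it is also the pushout of
\[ D^{U'} \otimes E^{\cl(U') - U'} \leftarrow D^{U'} \otimes E^{\cl(U) - U'} \to D^U \otimes H \otimes E^{\cl(U) - U'}. \]
The left-hand map is now given by copies of $E \to \one$, so is a weak equivalence between cofibrant objects. The right-hand map is given by $D \to H$ at the cluster $a$, so is a cofibration with acyclic target. The pushout is therefore acyclic.
\end{proof}

\section{The bar-cobar and cobar-bar constructions} \label{sec:duality}

In this section we construct natural zigzags of cooperads and of operads
\begin{equation} \label{eq:zigzags}
Q \leftarrow Q \otimes G^{\cl} \xrightarrow{\ \eta\ } B\Omega Q, \qquad \Omega BP \xrightarrow{\ \rho\ } P \otimes R^{\cl} \leftarrow P,
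\end{equation}
and show that they consist of weak equivalences. The first is the key step, since it stays within strict cooperads.

\begin{definition}[The object $G$]
Let $G$ be the pushout of the cofibrations $H \leftarrow D \to J \otimes D$. It is cofibrant. Since $H$ and $J \otimes D$ are acyclic, the quotient maps
\[ G \to G/H = S^1 \otimes D, \qquad G \to G/(J \otimes D) = E \]
are weak equivalences. The composite $G \to E \to \one$ makes $G^{\cl}$ a cooperad, as in Example \ref{ex:powers}.
\end{definition}

The pushout defining $G$ is a coend over the subsets of a one-element set. Taking tensor powers gives
\[ G^{\cl(I)} \cong J^A \otimes_{A \subseteq \cl(I)} \Gamma_\tau(A), \]
a coend over \emph{all} sets of clusters.

\begin{definition}[The map $\eta$] \label{def:eta}
Let $\phi$ be a twisting morphism from $Q$ to $P$. We define $\eta: Q(I) \otimes G^{\cl(I)} \to BP(I)$ on the term indexed by $A$. If $A$ is not a tree we use the zero map. If $A = T$ is a tree we use
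\[ Q(I) \otimes J^T \otimes \Gamma_\tau(T) \to \w(T) \otimes Q(I) \otimes X(\tau,T) \xrightarrow{\ \phi_T\ } \w(T) \otimes P(T) \to BP(I), \]
where the first map is the quotient.
\end{definition}

\begin{remark}
In the setting of Remark \ref{rem:picture}, a factor $G$ has a coordinate $t_a \in (-1,1)$. The map $\eta$ is the Pontryagin-Thom collapse onto the open set where $t_I < 0$ and $\{a : t_a \leq 0\}$ is a tree. The negative coordinates are read as edge lengths in the bar construction, and the positive ones are passed to $\phi$. Collapse maps and duality pairings involving the bar construction are also central to the work of Ching and Salvatore on $E_n$-operads \cite{CS}.
\end{remark}

\begin{lemma}
Definition \ref{def:eta} gives a well-defined map of cooperads $\eta: Q \otimes G^{\cl} \to BP$.
\end{lemma}
\begin{proof}
For $A \subseteq A'$ we must compare two maps on $Q(I) \otimes J^A \otimes \Gamma_\tau(A')$.
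\begin{itemize}
\item If both sets are trees, the maps agree by \eqref{eq:tw} and the coend relation in $BP(I)$.
\item If only $A$ is a tree, both maps vanish, because $\Gamma_\tau(A') \to X(\tau,A)$ is zero.
\item If only $A'$ is a tree, then $I \notin A$. Both maps vanish, because $J^A \to \w(A')$ involves $\one \to J \to S^1$ at the cluster $I$.
\item If neither is a tree, both maps vanish by definition.
\end{itemize}
So $\eta$ is well-defined, and it is clearly natural in bijections.

Now fix a tree $U$, and compare the two maps $Q(I) \otimes G^{\cl(I)} \to BP(U)$ on the term indexed by $A$. The one that applies $\eta$ first vanishes unless $A$ is a tree containing $U$, by \eqref{eq:BPU}. The one that decomposes first vanishes unless $A \subseteq \cl(U)$, because $G \to \one$ is zero on $J \otimes D$. It also vanishes unless $A$ meets each summand of $\cl(U)$ in a tree. These two conditions again say that $A$ is a tree containing $U$. For such a tree $T$, both maps are given by the quotient $J^T \to \w(T;U)$ together with $\phi_T$. This follows from the functoriality of $Q(-) \otimes X(-,-)$ along $(\tau,T) \leq (U,T) \leq (T,T)$.
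\end{proof}

We apply this to the twisting morphism that corresponds to the identity of $\Omega Q$.

\begin{prop} \label{prop:unit}
Let $Q$ be a cooperad with admissible terms. Then, for every tree $T$, the maps
\[ Q(T) \leftarrow (Q \otimes G^{\cl})(T) \xrightarrow{\ \eta\ } B\Omega Q(T) \]
are weak equivalences.
\end{prop}
\begin{proof}
The left-hand map is a weak equivalence because $G \to \one$ is a cofibrant replacement. For the right-hand map we can work one vertex at a time. So it suffices to show that $Z \otimes \eta$ is a weak equivalence at each $I$, where $Z$ is either $\one$ or an admissible object.

By \eqref{eq:OmegaV} we have
\[ B\Omega Q(I) \cong \w(V) \otimes_{V \in \Tr(I)} \Omega_I Q_{\geq V} \cong \Omega_I(\w \otimes Q), \]
where $\w \otimes Q$ is the diagram $U \mapsto \w(U) \otimes Q(U)$. The second isomorphism holds because the coend of $\w(V) \otimes Q_{\geq V}(U)$ over $V$ is $\colim_{V \subseteq U} \w(V) \otimes Q(U)$. By Corollary \ref{cor:Omega}, $Z \otimes B\Omega Q(I)$ has a filtration with cofibres
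\[ Z \otimes Q(U) \otimes \w(U) \otimes X^\circ(U). \]
For $U \neq \tau$, the object $\w(U) \otimes X^\circ(U)$ is the tensor product of $J$ with a cofibrant object, so the cofibre is acyclic. Hence the projection onto the last cofibre,
\[ q: Z \otimes B\Omega Q(I) \to Z \otimes Q(I) \otimes (S^1 \otimes D) \otimes E^{\cl(I) - \tau}, \]
is a weak equivalence.

The composite $q \circ (Z \otimes \eta)$ vanishes on the terms with $A \neq \tau$, and is the quotient map on the term $A = \tau$. It is therefore given by $G \to S^1 \otimes D$ at the cluster $I$, and by $G \to E$ at all other clusters. These are weak equivalences between cofibrant objects, so $Z \otimes \eta$ is a weak equivalence.
\end{proof}

We turn to the second zigzag.

\begin{definition}[The map $\rho$] \label{def:rho}
Let $R$ be the pushout of $\one \xleftarrow{\epsilon} H \to J \otimes H$, and let $\pi: J \otimes H \to R$ be the canonical map. The map $\one \to R$ makes $R^{\cl}$ an operad. Note that $\pi$ restricts to $\epsilon$ on $\one \otimes H$, and so vanishes on $\one \otimes D$.

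For a tree $V$ consider the composite
\[ J^V \otimes \Gamma_\tau(\tau) \to (J \otimes H)^{\cl(I)} \xrightarrow{\ \pi\ } R^{\cl(I)}. \]
It vanishes when the factor $J$ at the cluster $I$ is restricted to $\one$, since that factor is paired with $D$. It also vanishes on $J^V \otimes \Gamma_\tau(A)$ whenever $A \not\subseteq V$, and in particular whenever $A \supseteq \tau$ is not a tree. It therefore induces a pairing
\[ \w(V) \otimes X(\tau,\tau) \to R^{\cl(I)}, \]
compatible with inclusions of trees $V$. Together with the composition maps $P(V) \to P(I)$, these pairings define
\[ \phi: BP(I) \otimes X(\tau,\tau) \to P(I) \otimes R^{\cl(I)}. \]

We check \eqref{eq:tw} on the term $\w(V) \otimes P(V) \otimes X(\tau,T)$. If $T \not\subseteq V$, both composites vanish. If $T \subseteq V$, both use the map $P(V) \to P(I)$, and both apply $\pi$ at the clusters in $\cl(T)$. The remaining clusters are not in $V$, and at these both composites apply $H \xrightarrow{\epsilon} \one \to R$. So $\phi$ is a twisting morphism. We let $\rho: \Omega BP \to P \otimes R^{\cl}$ be the corresponding map of operads.
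\end{definition}

\begin{prop} \label{prop:counit}
Let $P$ be an operad with admissible terms. Then $P \otimes R^{\cl}$ has admissible terms, and the maps $\Omega BP \to P \otimes R^{\cl} \leftarrow P$ are termwise weak equivalences.
\end{prop}
\begin{proof}
For admissible $Z$, the map $Z \to Z \otimes R$ is elementary, with acyclic cofibre $Z \otimes S^1 \otimes H$. Iterating this proves everything except the claim about $\rho$.

By \eqref{eq:BPU} we have
\[ \Omega BP(I) \cong M(V) \otimes_{V \in \Tr(I)} P(V), \qquad M(V) := \Omega_I\, \w(V;-). \]
We claim that $M$ is cellular. For $U \subseteq V$, the latching map of $\w(-;U)$ at $V$ is the pushout product of $0 \to S^U$ with copies of $\one \to J$ indexed by $V - U$. This is a pseudo-cofibration with cofibre $S^V$. For other $U$ the latching map is $0 \to 0$. By Corollary \ref{cor:Omega}(2), $M$ is cellular, and its cell at $V$ is $S^V \otimes \Omega_I \delta_V$. By Lemma \ref{lem:acyclic}, this cell is acyclic for $V \neq \tau$. Lemma \ref{lem:cellular} now shows that
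\[ M(\tau) \otimes P(I) \to \Omega BP(I) \]
is a weak equivalence.

We have $M(\tau) = S^1 \otimes X^\circ(\tau)$. The composite of the last map with $\rho$ is the map
\[ P(I) \otimes (S^1 \otimes D) \otimes E^{\cl(I) - \tau} \to P(I) \otimes R^{\cl(I)} \]
given by the maps $S^1 \otimes D \to R$ and $E \to \one \to R$ that $\pi$ induces. It remains to see that each of these two maps becomes a weak equivalence on tensoring with an admissible $Z$. For $E \to \one \to R$ we know this already. Both maps factor through the cofibrant object $N := (J \otimes H)/(\one \otimes D)$. The maps $E \to N \leftarrow S^1 \otimes D$ are weak equivalences, since they are obtained by dividing the acyclic objects $H \to J \otimes H \leftarrow J \otimes D$ by the cofibrations from $D$. So $Z \otimes N \to Z \otimes R$ is a weak equivalence, and hence so is $Z \otimes S^1 \otimes D \to Z \otimes R$.
\end{proof}

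Call a map of cooperads an \emph{$\Omega$-equivalence} if $\Omega$ takes it to a termwise weak equivalence. By a \emph{localization} we always mean the $\infty$-categorical, or Dwyer-Kan, localization.

\begin{theorem} \label{thm:main}
Suppose that $\V$ has a desuspension of the unit, for example that $\V$ is right proper.
\begin{enumerate}
\item The functors $B$ and $\Omega$ induce inverse equivalences between the localizations of $\Op^c$ and $\Coop^c$ at the termwise weak equivalences. A map in $\Coop^c$ is an $\Omega$-equivalence if and only if it is a termwise weak equivalence.
\item If $\V$ has property \textup{(F)}, then $B$ and $\Omega$ induce inverse equivalences between the localization of $\Op$ at the termwise weak equivalences and that of $\Coop$ at the $\Omega$-equivalences.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), let `admissible' mean `cofibrant'. By Lemma \ref{lem:B} and Corollary \ref{cor:Omega}, both functors preserve termwise-cofibrant objects and the termwise weak equivalences between them. By Propositions \ref{prop:unit} and \ref{prop:counit}, the zigzags \eqref{eq:zigzags} connect both composites to the identity by natural weak equivalences. The first zigzag also shows that $\Omega$ reflects termwise weak equivalences.

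For (2), let every object be admissible. By Proposition \ref{prop:counit}, the second zigzag consists of weak equivalences for all $P$. In particular, $B$ takes weak equivalences to $\Omega$-equivalences. By Proposition \ref{prop:unit} and Corollary \ref{cor:Omega}(1), the first zigzag consists of $\Omega$-equivalences for all $Q$.
\end{proof}

\section{Cooperads and pre-cooperads of $S$-modules} \label{sec:pre}

In this section $\V$ is the category of $S$-modules \cite{EKMM}, with unit $\sph$. Every object is fibrant. For $F: \Tr(I) \to \V$ consider the end
\[ C_I F := \Map_{V \in \Tr(I)}(\w(V),F(V)). \]
Ching's cobar construction is $CQ(I) = C_I Q$. (The reversal of simplicial sets in \cite[2.4]{C12} does not affect the result, by \cite[2.5]{C12}.) It is defined on the category $\Pre$, which contains $\Coop$ as a full subcategory. A \emph{$C$-equivalence} is a map that $C$ takes to a weak equivalence of operads. The main theorem of \cite{C12} states that these are the weak equivalences of a model structure on $\Pre$ for which $C: \Pre \to \Op$ is a right Quillen equivalence \cite[3.12, 3.21]{C12}. In particular $C$ induces an equivalence of localizations.

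Take $H = \Delta[1] \wedge D$, with $\epsilon$ induced by a weak equivalence $S^1 \wedge D \to \sph$. The composite
\[ \pi_0: \Delta[1] \wedge \Delta[1] \wedge D \xrightarrow{\ \max\ } \Delta[1] \wedge D \xrightarrow{\ \epsilon\ } \sph \]
restricts to $\epsilon$ on both $\one \otimes H$ and $J \otimes D$.

\begin{prop} \label{prop:OmegaC}
For every cooperad $Q$ of $S$-modules, there is a natural weak equivalence of operads $\chi: \Omega Q \to CQ$.
\end{prop}
\begin{proof}
Let $V$ be a tree containing $U$, so that $V \subseteq \cl(U)$. As in Definition \ref{def:rho}, applying $\pi_0$ at each cluster of $\cl(U)$ gives a pairing $\w(V) \wedge X(U,T) \to \sph$. Its restriction to $\w(V')$, for $V' \subseteq V$, vanishes unless $T \subseteq V'$. For any diagram $F$, define
\[ \w(V) \wedge F(U) \wedge X(U,T) \to F(V) \]
by this pairing and the map $F(U) \to F(V)$ if $U \subseteq V$, and to be trivial otherwise.

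These maps are natural in $V$, by the vanishing just noted. They also respect the relations $(U,T) \leq (U',T')$. If $U' \subseteq V$, this is because $\cl(U) - \cl(U')$ is disjoint from $V$ and $\pi_0$ restricts to $\epsilon$ there. If $U' \not\subseteq V$, then $T \not\subseteq V$ and both maps vanish. We obtain a natural map $\chi: \Omega_I F \to C_I F$.

The composition map $CQ(U) \to CQ(I)$ is trivial at trees $V$ that do not contain $U$. At the others it is induced by $\w(V) \to \w(V;U) = \bigwedge_{a \in U} \w(V_a)$. Our pairing on $X(U,U)$ factors through the same map, as the smash product of the pairings at the vertices of $U$. So $\chi: \Omega Q \to CQ$ is a map of operads.

Suppose that $F$ is concentrated at one tree $U$. Then $\chi$ is the map
\[ F(U) \wedge X^\circ(U) \to \Map(S^U,F(U)) \]
adjoint to that induced by the weak equivalence $(S^1 \wedge D)^U \wedge E^{\cl(U)-U} \to \sph$. Both sides preserve weak equivalences in $F(U)$, so we may assume that $F(U)$ is cofibrant. Then $\chi$ is a weak equivalence by stability.

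In general, let $U$ be minimal in an upward closed set $\U$, and consider
\[ F_{\U - \{U\}} \to F_{\U} \to F_{\U}/F_{\U - \{U\}}. \]
The functor $\Omega_I$ takes this to a homotopy cofibre sequence, by Lemma \ref{lem:filtration} and property (F). The second map is an objectwise fibration with fibre the first diagram. Since $\w$ comes from a Reedy cofibrant diagram of simplicial sets, $C_I$ takes the sequence to a homotopy fibre sequence. By stability and induction on $\U$, $\chi$ is a weak equivalence for every $F$.
\end{proof}

\begin{theorem} \label{thm:pre}
For $S$-modules, the inclusions
\[ \Coop^c \to \Coop \to \Pre \]
induce equivalences of localizations at the $C$-equivalences. In $\Coop^c$ these are the termwise weak equivalences.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:OmegaC}, the $C$-equivalences of cooperads are the $\Omega$-equivalences, and $C$ and $\Omega$ induce equivalent functors on localizations. By Theorem \ref{thm:main}(2), $C$ induces an equivalence from the localization of $\Coop$ to that of $\Op$. The same holds for $\Coop^c$ by Theorem \ref{thm:main}(1), since operads have functorial termwise-cofibrant replacements \cite[2.13]{C12}. It holds for $\Pre$ by Ching's theorem. The result follows by two-out-of-three.
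\end{proof}

In particular, every morphism in the homotopy category of pre-cooperads between termwise-cofibrant cooperads is represented by a zigzag of cooperad maps, in which the backward maps are termwise weak equivalences. Propositions \ref{prop:counit} and \ref{prop:OmegaC} also show that $CBP \simeq P$ for every reduced operad $P$, without the cofibrancy hypothesis of \cite[2.15]{C12}.

\section{A model structure on cooperads of flat symmetric spectra} \label{sec:model}

We now work with symmetric spectra of simplicial sets \cite{HSS}, indexed on finite sets. We use the flat stable model structure, called the $S$-model structure by Shipley \cite[\S2]{Sh}; see also \cite{Sch}. It is proper, simplicial and symmetric monoidal, and is cofibrantly generated by maps between cofibrant objects. Its weak equivalences are the stable equivalences. Its cofibrant objects are the \emph{flat} symmetric spectra, those whose latching maps $L_N Y \to Y(N)$ are injective. We write $\Flat$ for the full subcategory they form.

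The cofibrant objects of a model category are rarely closed under limits, but here they are. We show this by describing flatness in terms of simplices. The description is modelled on the familiar one for flat diagrams of sets indexed by injections; see for example \cite{SS}.

Fix a simplicial degree $k$, and call the non-base $k$-simplices of $S^1 = \Delta[1]/\partial\Delta[1]$ \emph{labels}. Given $x \in Y(N)_k$ and a labelling $s$ of a finite set $N'$, the structure maps give a simplex $x \cdot s \in Y(N \amalg N')_k$. We write $c_n$ for the labelling of a single point $n$ by $c$. A non-base simplex is \emph{irreducible} if it is not of the form $x \cdot c_n$.

\begin{lemma} \label{lem:flat}
The following conditions on a symmetric spectrum $Y$ are equivalent.
\begin{enumerate}
\item $Y$ is flat.
\item In each degree, $(y,s) \mapsto y \cdot s$ is a bijection onto the non-base simplices of $Y(N)$, from the set of pairs in which $y$ is an irreducible simplex on a subset of $N$ and $s$ labels the complement.
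\item In each degree:
\begin{enumerate}
\item if $x \cdot c_n = x' \cdot c_n$, then $x = x'$;
\item if $x \cdot c_n = x' \cdot c'_n$ with $c \neq c'$, then $x = x' = *$;
\item if $x \cdot c_n = x' \cdot c'_{n'}$ with $n \neq n'$, then there is a unique $z$ with $x = z \cdot c'_{n'}$ and $x' = z \cdot c_n$.
\end{enumerate}
\end{enumerate}
\end{lemma}
\begin{proof}
In degree $k$, $Y$ is a module over the $k$-simplices of the sphere spectrum. Condition (2) says that the map to this module from the free module on its irreducible simplices is bijective. Suppose the map is bijective in levels below $|N|$. It then induces a bijection on latching objects at $N$. So in level $N$ it is the wedge of the latching map of $Y$ and the inclusion of the complement of its image. By induction, (1) and (2) are equivalent.

Condition (2) clearly implies (3). Assume (3), and let $x \in Y(N)_k$ be a non-base simplex. Call $n \in N$ \emph{removable} if $x = x' \cdot c_n$ for some $x'$ and $c$. By (b) the label $c$ is determined. By (c), the other removable points are still removable from $x'$, with the same labels. Removing all of them gives $x = y \cdot s$, and $y$ is irreducible. Now let $x = y' \cdot s'$ with $y'$ irreducible. Then $s'$ is a restriction of $s$, and by (a), $y'$ is the product of $y$ with the rest of $s$. So $s' = s$ and $y' = y$. Finally, (a) shows that $y \cdot s \neq *$ whenever $y \neq *$.
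\end{proof}

\begin{prop} \label{prop:flat}
The category $\Flat$ is locally presentable, and is reflective in symmetric spectra. If $Y$ is flat, then so is the function spectrum $F(W,Y)$, for any $W$. With the restricted classes of maps, $\Flat$ is a combinatorial, simplicial, stable, closed symmetric monoidal model category in which every object is cofibrant. Its inclusion into symmetric spectra is a right Quillen equivalence.
\end{prop}
\begin{proof}
Each instance of (a), (b) or (c) says that $Y$ is orthogonal to a map between finitely presented symmetric spectra. In a locally finitely presentable category, such an orthogonality class is reflective, closed under limits and filtered colimits, and locally finitely presentable \cite[1.39]{AR}.

Every $W$ is built by colimits from free spectra $F_l \Delta[m]_+$, so it is enough to consider these. Shifting $Y$ by $l$ clearly preserves (a), (b) and (c). It remains to treat the levelwise mapping object $Y^{\Delta[m]}$. A $k$-simplex of this is a map $x: \Delta[m] \times \Delta[k] \to Y(N)$. For a chain $\sigma$ in $[m] \times [k]$ we have
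\[ (x \cdot c_n)(\sigma) = x(\sigma) \cdot (\sigma^* c)_n, \]
where $\sigma^*$ is induced by the projection of $\sigma$ to $[k]$. Call $\sigma$ \emph{full} if this projection is surjective. In that case $\sigma^*$ is injective, so it takes distinct labels to distinct labels. Maximal chains are full, so (a) and (b) are inherited from $Y$.

In (c) we obtain a unique $z(\sigma)$ for each full $\sigma$. By (a), these are compatible with the face maps between full chains. Any two maximal chains containing a given chain are joined by a sequence of such maximal chains, in which consecutive ones differ at a single vertex. The common face of two consecutive ones is full, because it only cuts across the diagonal of a square. So the $z(\sigma)$ on the maximal chains glue to a unique map $z$ on $\Delta[m] \times \Delta[k]$. This proves (c).

Thus $\Flat$ is complete, cocomplete and closed symmetric monoidal. Factorizations of maps between flat spectra stay in $\Flat$, as do pushouts along cofibrations and filtered colimits. The model category axioms, the generating sets, and the simplicial and pushout product axioms are therefore inherited. The inclusion preserves fibrations and weak equivalences. It induces an equivalence of homotopy categories because it is the inclusion of the cofibrant objects.
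\end{proof}

For the rest of this section $\V = \Flat$. The stable equivalence $F_1 S^1 \to \sph$ gives a desuspension of the unit, with $D = F_1 S^0$. So Theorem \ref{thm:main}(1) applies, and now $\Op^c = \Op$ and $\Coop^c = \Coop$.

The projective model structure on $\Op$, with termwise weak equivalences and fibrations, exists by the usual transfer argument. Indeed, by the standard tree filtration (see \cite{Sp} or \cite[\S5]{BM}), a cobase change of the free map on a trivial cofibration $i$ is, in each arity, a composite of cobase changes of maps $Z \wedge i^{\square r}$, where $i^{\square r}$ is an iterated pushout product. No orbits occur, since our trees have no automorphisms. These maps are trivial cofibrations because every $Z$ is cofibrant.

\begin{prop} \label{prop:model}
The category of reduced cooperads in $\Flat$ has a combinatorial model structure with termwise weak equivalences and termwise cofibrations.
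\end{prop}
\begin{proof}
Colimits of cooperads are formed termwise. The category $\Coop$ is obtained from symmetric sequences by inserters and equifiers of accessible functors, so it is accessible \cite[\S2.H]{AR}. Hence it is locally presentable, and the forgetful functor to $\prod_{n \geq 2} \Flat$ is a left adjoint. By \cite[Theorem 2.23]{BHKKRS}, the required model structure exists provided that every map $p: Q \to Q'$ with the right lifting property for termwise cofibrations is a termwise weak equivalence.

We check this by the cylinder argument of \cite{HKRS}. Since $* \to Q'$ is a termwise cofibration, $p$ has a section $s$. The diagonal of $\Delta[1]$ makes $Q \wedge \Delta[1]_+$ a cooperad, and $Q \vee Q \to Q \wedge \Delta[1]_+$ is a termwise cofibration. Lifting against it gives a homotopy from $sp$ to the identity. So $p$ is a termwise simplicial homotopy equivalence.
\end{proof}

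To land in the projective model structure we must make the symmetric group actions free. A total order on $I$ induces one on each set of inputs $I_a$, by comparing least elements. This makes the sets of total orders into a cooperad of sets. Let $\mathcal{E}(I)$ be the nerve of the indiscrete groupoid on the total orders of $I$. Then $\mathcal{E}$ is a cooperad of contractible simplicial sets, and $\Sigma_I$ acts freely on $\mathcal{E}(I)$. We define
\[ \Omega' Q := \Omega(Q \wedge \mathcal{E}_+). \]
By Proposition \ref{prop:tw} this functor preserves colimits, so it has a right adjoint $B'$.

\begin{theorem} \label{thm:quillen}
The pair $(\Omega',B')$ is a Quillen equivalence between the model structure of Proposition \ref{prop:model} and the projective model structure on $\Op$. The right derived functor of $B'$ is equivalent to $B$.
\end{theorem}
\begin{proof}
Let $Q \to Q'$ be a cofibration and $P \to P'$ a fibration, one of them trivial. We show that $\Omega'Q \to \Omega'Q'$ has the left lifting property for $P \to P'$. By Proposition \ref{prop:tw}, we must extend a twisting morphism from $Q \wedge \mathcal{E}_+$ to $P$ over $Q' \wedge \mathcal{E}_+$, with prescribed image in $P'$.

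We use induction on $|I|$. By \eqref{eq:tw}, the smaller arities prescribe the extension on $Q'(I) \wedge \mathcal{E}(I)_+ \wedge \partial X(\tau)$. What remains is a $\Sigma_I$-equivariant lifting problem for $f \wedge \mathcal{E}(I)_+$ against $P(I) \to P'(I)$, where $f$ is the pushout product of $Q(I) \to Q'(I)$ and $\partial X(\tau) \to X(\tau,\tau)$. By Lemma \ref{lem:filtration}, $f$ is a cofibration in $\Flat$, and is trivial if $Q \to Q'$ is. The skeleta of $\mathcal{E}(I)$ express $f \wedge \mathcal{E}(I)_+$ as a composite of cobase changes of the maps induced up from the pushout products of $f$ with $\partial\Delta[n]_+ \to \Delta[n]_+$. So the lift exists, and $\Omega'$ is a left Quillen functor.

The map $Q \wedge \mathcal{E}_+ \to Q$ is a termwise weak equivalence, so $\Omega'Q \to \Omega Q$ is a natural weak equivalence. By Theorem \ref{thm:main}(1), the derived functor of $\Omega'$ is therefore an equivalence with inverse $B$.
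\end{proof}

Together with Propositions \ref{prop:flat} and \ref{prop:model}, this proves Theorem A.

\section{Non-reduced operads} \label{sec:nonreduced}

In algebra, bar-cobar duality extends to operads with non-trivial unary operations; see for example \cite{LG}. We finish by showing that no such extension holds for strict cooperads in $\Flat$. Operads and cooperads concentrated in arity one are algebras and coalgebras. P\'eroux and Shipley \cite{PS} showed, by an argument with elements, that strict counital coalgebras of spectra are cocommutative. One might hope to escape this by keeping only the coaugmentation coideal, as we have done in the reduced case. A similar argument shows that this does not help.

\begin{prop} \label{prop:triple}
Let $Q$ be a flat symmetric spectrum with a strictly coassociative map $\Delta: Q \to Q \wedge Q$, not assumed to have a counit. Then $\alpha\beta\gamma = 0$ in the ring $H^*(Q;\mathbb{F}_2)$ whenever $\beta$ has negative degree.
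\end{prop}
\begin{proof}
By Lemma \ref{lem:flat}, $Q$ is a free module in each simplicial degree. So a non-base simplex of $Q^{\wedge r}(N)$ has a unique expression $(y_1,\dots,y_r) \cdot s$, in which the $y_i$ are irreducible simplices on disjoint subsets of $N$, and $s$ labels the remaining points.

Suppose that the iterated coproduct of $x$ is not the basepoint. Write
\[ \Delta x = (y,z) \cdot s, \qquad \Delta y = (y_1,y_2) \cdot s', \qquad \Delta z = (z_1,z_2) \cdot s''. \]
Coassociativity gives $(y_1,y_2,z) = (y,z_1,z_2)$. The simplices $y_1$ and $y_2$ lie on disjoint subsets of the set on which $y$ lies. Since $y_1 = y$, the simplex $y_2$ lies on the empty set. Hence the iterated coproduct factors through the subspectrum
\[ Q \wedge \Sigma^\infty Q(\emptyset) \wedge Q \subseteq Q \wedge Q \wedge Q. \]
All the spectra involved are flat, and a class of negative degree restricts to zero on a suspension spectrum.
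\end{proof}

\begin{cor}
Let $A$ be the trivial square-zero extension $\sph \vee \sph^{-2}$, viewed as an augmented operad concentrated in arity one. Neither its derived bar construction $\sph \wedge_A \sph$, nor the coaugmentation coideal of this, is isomorphic as a coalgebra in the homotopy category to a strict coalgebra in $\Flat$.
\end{cor}
\begin{proof}
The mod $2$ homology of $\sph \wedge_A \sph$ is the tensor coalgebra on one class of degree $-1$. Its cohomology is therefore a polynomial ring on a class $\beta$ of degree $-1$, and the cohomology of the coideal is the ideal generated by $\beta$. Since $\beta^3 \neq 0$, Proposition \ref{prop:triple} applies.
\end{proof}

\end{document}
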